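\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\usepackage{geometry}

\newcommand{\vol}{{\rm vol}}
\newcommand{\hvol}{\widehat{\rm vol}}
\newcommand{\ord}{{\rm ord}}
\newcommand{\wt}{{\rm wt}}
\newcommand{\MA}{{\rm MA}}
\newcommand{\Ric}{{\rm Ric}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}

\begin{document}

\title{K\"ahler-Einstein metrics and finite base change}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
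Let $F\to Z$ be an equivariant fibre bundle over a flag variety. Let $B\to Z$ be a finite cover by a K-semistable log Fano pair whose anticanonical class is pulled back from $Z$. If $Y=B\times_ZF$ is log Fano, we prove that $\min\{1,\delta(Y)\}$ can be computed on $F$. No condition is imposed on the monodromy or on the branch divisor. In particular $Y$ is K-semistable when $F$ is homogeneous, and it is K\"ahler-Einstein when in addition $B$ is a K-stable Fano manifold. It follows that every smooth Fano divisor of bidegree $(a,1)$ in $\bP^m\times\bP^m$ is K-semistable. We also determine the minimizer of the normalized volume on the associated bigraded cones, where it may be irregular.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Motivation and background}

Li and Liu \cite{LL19} proved that the canonical valuation minimizes the normalized volume on the cone over a K\"ahler-Einstein Fano variety. They also proved the corresponding statement for smooth Sasaki-Einstein links, extending \cite{MSY08}. Their proof carries a K\"ahler-Einstein metric from a base to a variety fibred over it, by solving an ordinary differential equation along the fibres. The general theory has since been completed \cite{LTW22, LXZ22}. It is still hard to decide whether a given Fano variety is K-semistable, or to find the minimizer on a given singularity. This is especially so when one asks about \emph{every} smooth member of a family. See \cite{XZ26, CDG26, LiXu26} for the present state of this problem.

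Two constructions are often used to produce new examples from old ones, and both rely on symmetry. The first is that of finite covers. K-semistability behaves well under Galois covers \cite{AGP06, Der16, LZ22, Zhu21}, because the optimal destabilizing valuation is invariant and descends to the quotient. This argument is not available for a cover which is not Galois. The second is that of fibre bundles. Products are treated in \cite{Zhu20}. Bundles associated with principal torus bundles are treated in \cite{KS86, PS10, ZZ22, AJL23}, and spherical varieties in \cite{Del20}. For a non-abelian structure group over a base without symmetry, the general existence theorems \cite{Hon99, DS21} concern polarizations in which the fibres are very small. They do not reach the anticanonical class.

In this paper we treat a class of varieties in which both difficulties occur. These are the pull-backs of equivariant bundles over flag varieties by arbitrary finite maps. Such a variety need not have any nontrivial automorphism. We show that an identity between two volume forms survives the base change, and that this identity is enough to control the Ding functional.

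\subsection{Statement of main results}\label{secmain}

We work over $\bC$. Let $G$ be a simply connected semisimple group with a maximal compact subgroup $K$, and let $Z=G/Q$ be a flag variety. We fix the following data.
\begin{enumerate}
\item[(a)] A smooth projective $G$-variety $F$ and an equivariant morphism $p:F\to Z$ with connected fibres. It is a locally trivial fibre bundle.
\item[(b)] A log Fano pair $(B,\Delta)$ and a finite surjective morphism $f:B\to Z$, such that $-(K_B+\Delta)\sim_\bQ f^*L$ for a $\bQ$-line bundle $L$ on $Z$.
\end{enumerate}
We assume that
\[
M:=p^*L-K_{F/Z}\quad\text{is ample.}
\]
Put $Y=B\times_ZF$, with projections $\pi:Y\to B$ and $g:Y\to F$, and put $\Delta_Y=\pi^*\Delta$. The morphism $\pi$ is smooth and $-(K_Y+\Delta_Y)\sim_\bQ g^*M$. So $(Y,\Delta_Y)$ is a log Fano pair. The stability threshold $\delta$ is recalled in Section \ref{secdelta}.

\begin{thm}\label{thmdelta}
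If $(B,\Delta)$ is K-semistable, then
\[
\min\{1,\delta(Y,\Delta_Y)\}=\min\{1,\delta(F;M)\}.
\]
In particular $(Y,\Delta_Y)$ is K-semistable if and only if $\delta(F;M)\ge 1$. This always holds when $G$ acts transitively on $F$.
\end{thm}

So once the base is K-semistable, the answer depends on $f$ only through the class $L$. The simplest case is the following.

\begin{cor}\label{cordiv}
Let $m\ge2$ and $1\le a\le m$. Every smooth divisor of bidegree $(a,1)$ in $\bP^m\times\bP^m$ is K-semistable.
\end{cor}

For $m=a=2$ this is family 2.24 of Fano threefolds, for which the statement is known \cite{ACC23}.

Our second result produces metrics. Denote by $\theta$ the $K$-invariant form in $c_1(-K_Z-L)$.

\begin{thm}\label{thmKE}
Assume that $B$ is a K-stable Fano manifold and that $\Delta=0$. Assume that $c_1(M)$ contains a $K$-invariant K\"ahler form $\omega$ with $\Ric(\omega)=\omega+p^*\theta$. This is automatic when $G$ acts transitively on $F$. Then $Y$ admits a K\"ahler-Einstein metric.
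\end{thm}

It is not enough to assume that $B$ is K\"ahler-Einstein; see Example \ref{exdiv}.

Finally we turn to volume minimization. Let $B$ be a $\bQ$-Fano variety of dimension $m\ge2$, with $-K_B\sim_\bQ rH$ for an ample Cartier divisor $H$. Let $a$ be an integer with $0<a<r$, and let $\zeta_0,\dots,\zeta_m\in H^0(B,aH)$ have no common zero. Consider
\[
\cC=\{u_0\zeta_0+\dots+u_m\zeta_m=0\}\subset C(B,H)\times\bC^{m+1},
\]
where $C(B,H)$ is the affine cone. This is a klt variety of dimension $2m+1$. The torus $T=(\bC^*)^2$ acts by scaling the two factors and fixes the vertex $o$. Each $\xi\in\bR_{>0}^2$ defines a valuation $\wt_\xi$ centered at $o$.

\begin{thm}\label{thmcone}
Assume that $B$ is K-semistable, and put $b=r-a$. Let $x$ be the positive root of
\begin{equation}\label{eqroot}
(m+1)ab\,x^2+m(b-am)\,x-m(m+1)=0.
\end{equation}
Then, for every choice of the $\zeta_i$, the valuation $\wt_{(x,1)}$ minimizes $\hvol$ among all valuations centered at $o$, and
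\[
\hvol(o,\cC)=(H^m)\,\frac{(bx+m)^{2m+1}(ax+1)}{x^{m+1}}.
\]
\end{thm}

The main step is an inequality between Monge-Amp\`ere energies (Proposition \ref{propfibre}). A positively curved metric $\Phi$ on $-(K_Y+\Delta_Y)$ can be integrated along the fibres. This gives a metric $\psi$ on $-(K_B+\Delta)$ with the same total mass, and $\psi$ is positively curved by Berndtsson's theorem. When $F$ is homogeneous we prove that $E(\psi)\ge E(\Phi)$. So the Ding functional of $Y$ dominates that of $B$. The use of Berndtsson's convexity along a geodesic which starts at a critical point comes from \cite{Bn15, Bm16}. What is new here is that the critical point equation for $E(\psi)-E(\Phi)$ is preserved by ramified base change, although the K\"ahler-Einstein equation is not.

Our results do not settle the conjecture that smooth Fano complete intersections in projective space are K-polystable \cite{CDG26}. They also do not decide which of the divisors in Corollary \ref{cordiv} are K-polystable.

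\section{Preliminaries}

\subsection{Energies and geodesics}

Let $X$ be a projective manifold of dimension $n$, and let $N$ be a big $\bQ$-line bundle with a smooth semipositive metric $\phi_0$. We write metrics additively and normalize $dd^c$ so that $dd^c\phi_0\in c_1(N)$. For a bounded plurisubharmonic (psh) metric $\phi$ on $N$, put
\[
\MA(\phi)=\frac{(dd^c\phi)^n}{(N^n)},\qquad
E(\phi)=\frac1{(n+1)(N^n)}\sum_{j=0}^n\int_X(\phi-\phi_0)(dd^c\phi)^j\wedge(dd^c\phi_0)^{n-j}.
\]
Thus $\MA(\phi)$ is a probability measure and $E(\phi_0)=0$. The functional $E$ is increasing, it satisfies $E(\phi+c)=E(\phi)+c$, and
\begin{equation}\label{eqconc}
E(\phi)\le\int_X(\phi-\phi_0)\MA(\phi_0).
\end{equation}
On a normal variety these objects are defined by pulling back to a resolution.

A \emph{subgeodesic} is a path $(\phi_t)$ of bounded metrics, uniformly Lipschitz in $t$, such that $(x,\tau)\mapsto\phi_{{\rm Re}\,\tau}(x)$ is psh. Any two bounded psh metrics are joined by a largest subgeodesic, called the \emph{geodesic}. The energy is convex along subgeodesics and affine along geodesics \cite{BBGZ13, Bn15, DDL18}. A subgeodesic is convex in $t$, so it has a bounded right derivative $\dot\phi_0$ at $t=0$.

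\begin{lem}\label{lemspeed}
Let $(\phi_t)_{0\le t\le1}$ be a subgeodesic which starts at the smooth metric $\phi_0$. Then
\[
E(\phi_1)\ge\int_X\dot\phi_0\,\MA(\phi_0),
\]
and equality holds if $(\phi_t)$ is a geodesic.
\end{lem}

\begin{proof}
Let $(u_t)$ be the geodesic with the same endpoints. After adding $ct$ to both paths, we may assume that $\phi_1\ge\phi_0$. Then $\dot u_0\ge0$, and the $d_1$-distance between the endpoints is $E(\phi_1)$. Di Nezza and Lu \cite[Theorem 1.1]{DL22} proved that, in a big and semipositive class, a geodesic between bounded potentials satisfies $d_1(u_0,u_1)=\int_X|\dot u_0|\MA(u_0)$ whenever $\MA(u_0)$ has finite entropy. Here $\MA(u_0)$ has a smooth density. This proves the equality for geodesics. In general $\phi_t\le u_t$ with equality at $t=0$, so $\dot\phi_0\le\dot u_0$.
\end{proof}

We will use the following form of the complex Pr\'ekopa theorem. A metric $\phi$ on $-K_V$ is identified with a volume form $e^{-\phi}$ on $V$.

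\begin{thm}[Berndtsson \cite{Bn09, Bn15}]\label{thmBn}
Let $V$ be a Fano manifold.
\begin{enumerate}
\item Let $U\subset\bC^k$ be open, and let $\phi$ be a locally bounded psh metric on the pull-back of $-K_V$ to $V\times U$. Then $z\mapsto-\log\int_Ve^{-\phi(\cdot,z)}$ is psh on $U$.
\item Let $(\phi_t)$ be a subgeodesic on $-K_V$ such that $-\log\int_Ve^{-\phi_t}$ is affine in $t$. Then there are automorphisms $\sigma_t$ of $V$ with $\sigma_t^*dd^c\phi_t=dd^c\phi_0$.
\end{enumerate}
\end{thm}

\subsection{Stability thresholds and the Ding functional}\label{secdelta}

Let $(X,\Delta)$ be a projective klt pair of dimension $n$, and let $N$ be an ample $\bQ$-line bundle. For a prime divisor $P$ over $X$, put
\[
S(P;N)=\frac1{(N^n)}\int_0^\infty\vol(N-tP)\,dt,\qquad
\delta(X,\Delta;N)=\inf_P\frac{A_{X,\Delta}(P)}{S(P;N)}.
\]
Here $A_{X,\Delta}$ is the log discrepancy. Both $A$ and $S$ extend by homogeneity to the valuations $c\cdot\ord_P$ with $c\ge0$. We omit $\Delta$ when it is zero, and we omit $N$ when it is $-(K_X+\Delta)$. A log Fano pair is K-semistable if and only if $\delta\ge1$ \cite{Fuj19, Li17, BJ20}. If $A(P)>S(P)$ for all $P$, then it is K-stable, and a K-stable pair has $\delta>1$ \cite{LXZ22}.

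Let $w=c\cdot\ord_P$ and let $k$ be sufficiently divisible. Choose a basis $(s_j)$ of $H^0(X,kN)$ which is compatible with the filtration defined by $w$, and put
\begin{equation}\label{eqFS}
\phi^{w,k}_t=\frac1k\log\sum_je^{t\,w(s_j)}|s_j|^2,\qquad t\ge0.
\end{equation}
The slope of $E$ along this ray is the non-Archimedean energy of the test configuration generated by the filtration in degree $k$ \cite{Bm16, BHJ19}. These energies converge to $S(w;N)$ \cite[Section 5]{BJ20}. So
\begin{equation}\label{eqslope}
\lim_{k\to\infty}\ \lim_{t\to\infty}\frac{E(\phi_t^{w,k})}{t}=S(w;N).
\end{equation}

Now let $(X,\Delta)$ be log Fano. A bounded metric $\phi$ on $-(K_X+\Delta)$ defines a finite measure $e^{-\phi}$, as in \cite[Section 2.1]{LL19}. The Ding functional is
\[
D_X(\phi)=-E(\phi)-\log\int_Xe^{-\phi}.
\]
If $(X,\Delta)$ is K-stable, then by \cite{LTW22, LXZ22} there are $c,C>0$ such that
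\begin{equation}\label{eqcoer}
D_X(\phi)\ge c\big(\sup_X(\phi-\phi_0)-E(\phi)\big)-C\ge-C
\end{equation}
for all bounded psh metrics $\phi$. In the other direction we need only the following standard estimate.

\begin{lem}\label{lemMT}
Let $(X,\Delta)$ be log Fano and let $s>0$. Assume that
\[
\log\int_Xe^{-s(\phi-\phi_0)}e^{-\phi_0}\le-sE(\phi)+C
\]
for all bounded psh metrics $\phi$ on $-(K_X+\Delta)$. Then $\delta(X,\Delta)\ge s$.
\end{lem}

\begin{proof}
Let $P$ be a prime divisor on a resolution, given by $z_1=0$ near a general point of $P$. Put $w=\ord_P$ and $A=A_{X,\Delta}(P)$. Near this point the density of $e^{-\phi_0}$ is comparable to $|z_1|^{2A-2}$. So the set $\{|z_1|^2\le e^{-t}\}$ has measure at least $c\,e^{-tA}$. On this set $\phi^{w,k}_t-\phi_0$ is bounded above, independently of $t$. The assumption then gives $-tA\le-sE(\phi_t^{w,k})+O(1)$. By \eqref{eqslope} we get $A\ge sS(P)$.
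\end{proof}

\subsection{Normalized volumes}

Let $o\in\cC={\rm Spec}\,R$ be an $n$-dimensional klt singularity, and let $\nu$ be a valuation centered at $o$. Following \cite{Li18}, put
\[
\vol(\nu)=\lim_{\lambda\to\infty}\frac{\dim R/\{\nu\ge\lambda\}}{\lambda^n/n!},\qquad
\hvol(\nu)=A_\cC(\nu)^n\vol(\nu),
\]
with $\hvol(\nu)=+\infty$ when $A_\cC(\nu)=+\infty$. The local volume $\hvol(o,\cC)$ is the infimum of $\hvol(\nu)$. If a torus acts on $\cC$ and fixes $o$, the infimum may be taken over invariant divisorial valuations \cite[Section 4]{LX20}.

\section{Energy inequalities on finite covers}

We use the notation of Section \ref{secmain}. The class $L$ is ample because $f$ is finite and surjective. The class $f^*(-K_Z-L)$ is represented by the sum of $\Delta$ and the ramification divisor. So $-K_Z-L$ is effective, and it is nef because $Z$ is homogeneous. Let $\chi$ be a $K$-invariant metric on $-K_Z-L$. Then $\theta=dd^c\chi\ge0$. We also fix a smooth $K$-invariant metric $\Phi_*$ on $M$ with positive curvature $\omega_*$.

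\subsection{Reference metrics and an identity of measures}

\begin{defn}
Let $0<s\le1$. An \emph{$s$-reference metric} is a smooth $K$-invariant metric $\Phi_0$ on $M$ whose curvature $\omega$ is a K\"ahler form satisfying
\begin{equation}\label{eqtKE}
\Ric(\omega)=s\,\omega+(1-s)\,\omega_*+p^*\theta .
\end{equation}
\end{defn}

\begin{lem}\label{lemref}
An $s$-reference metric exists in each of the following cases:
\begin{enumerate}
\item $s$ is rational and $0<s<\min\{1,\delta(F;M)\}$;
\item $G$ acts transitively on $F$ and $0<s\le1$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $-K_F=M+p^*(-K_Z-L)$, the two sides of \eqref{eqtKE} lie in the same class. In the first case, the twisting form $(1-s)\omega_*+p^*\theta$ is K\"ahler and $\delta(F;sM)>1$. By \cite{BBJ21} the equation has a unique solution $\omega$, and this solution is smooth. Uniqueness forces it to be $K$-invariant. In the second case $K$ acts transitively, so each class in $H^{1,1}(F,\bR)$ contains exactly one invariant form. The invariant form in $c_1(M)$ is K\"ahler and solves \eqref{eqtKE}.
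\end{proof}

Fix an $s$-reference metric $\Phi_0$. A bounded metric on $M=p^*L-K_{F/Z}$ is a family of volume forms on the fibres, with values in the metrics on $L$. So for a bounded metric $\Phi$ on $M$ we can define a metric $\cR(\Phi)$ on $L$ by
\begin{equation}\label{eqR}
e^{-\cR(\Phi)}=\int_{\rm fibre}e^{-s\Phi-(1-s)\Phi_*}.
\end{equation}
Put $\psi_0=\cR(\Phi_0)$. It is a $K$-invariant metric on an ample bundle, so its curvature is positive. On the fibre over $z\in Z$ we have the probability measure
\[
\mu_z=e^{\psi_0-s\Phi_0-(1-s)\Phi_*}.
\]

We use the same letters $\Phi_0,\Phi_*,\psi_0$ for the pull-backs to $Y$ and $B$. Their curvatures are semipositive, and they degenerate along the ramification locus. All energies on $Y$ and $B$ are normalized by $E_Y(\Phi_0)=0$ and $E_B(\psi_0)=0$. Formula \eqref{eqR} makes sense for metrics on $g^*M$ as well. The fibre $Y_\beta$ over $\beta\in B$ is the fibre of $p$ over $f(\beta)$, and we write $\mu_\beta=\mu_{f(\beta)}$.

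\begin{lem}\label{lemmeas}
For every bounded Borel function $h$ on $Y$,
\[
\int_Yh\,\MA(\Phi_0)=\int_B\Big(\int_{Y_\beta}h\,d\mu_\beta\Big)\MA(\psi_0).
\]
\end{lem}

\begin{proof}
On $F$, equation \eqref{eqtKE} says that, for a constant $c$,
\[
\MA(\Phi_0)=c\,e^{-s\Phi_0-(1-s)\Phi_*-p^*\chi}=\mu\wedge p^*\big(c\,e^{-\psi_0-\chi}\big).
\]
The last factor is a $K$-invariant probability measure on $Z$, so it equals $\MA(\psi_0)$. Hence $\MA(\Phi_0)=\mu\wedge p^*\MA(\psi_0)$ as top degree forms on $F$. Pull this identity back by $g$ and divide by $\deg g=\deg f$.
\end{proof}

The Jacobian of $f$ occurs on both sides of this identity. This is why no assumption on the ramification will be needed.

\subsection{Integration along the fibres}

\begin{prop}\label{propfibre}
Assume that an $s$-reference metric exists. Then $\cR$ sends bounded psh metrics on $g^*M$ to bounded psh metrics on $f^*L$, and it sends subgeodesics to subgeodesics. Moreover
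\[
E_B(\cR(\Phi))\ge s\,E_Y(\Phi).
\]
\end{prop}

\begin{proof}
Let $\tilde B\to B$ be a resolution. Then $\tilde B\times_ZF$ is a resolution of $Y$. Since $B$ is normal, bounded psh metrics on the pull-back of $f^*L$ to $\tilde B$ descend to $B$. So we may carry out the proof on these resolutions, where the two bundles are big and the reference metrics are smooth and semipositive.

The fibration is locally trivial. Its fibres are Fano manifolds, because $M$ restricts to their anticanonical bundles. The metric $s\Phi+(1-s)\Phi_*$ is psh. So the first two assertions follow from Theorem \ref{thmBn}(1), applied over open subsets of $\tilde B$ and of $\tilde B\times\{\tau\}$. The Lipschitz condition is preserved, since $\sup|\cR(\Phi)-\cR(\Phi')|\le s\sup|\Phi-\Phi'|$.

Let $(\Phi_t)$ be the geodesic from $\Phi_0$ to $\Phi$, and put $\psi_t=\cR(\Phi_t)$. Then $(\psi_t)$ is a subgeodesic from $\psi_0$ to $\cR(\Phi)$. Dominated convergence in \eqref{eqR} gives
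\[
\dot\psi_0(\beta)=s\int_{Y_\beta}\dot\Phi_0\,d\mu_\beta .
\]
Now apply Lemma \ref{lemspeed} on the base, then Lemma \ref{lemmeas}, and then the equality case of Lemma \ref{lemspeed} on the total space:
\[
E_B(\cR(\Phi))\ge\int_B\dot\psi_0\,\MA(\psi_0)=s\int_Y\dot\Phi_0\,\MA(\Phi_0)=s\,E_Y(\Phi).\qedhere
\]
\end{proof}

Since $K_Y+\Delta_Y=K_{Y/B}+\pi^*(K_B+\Delta)$, Fubini's theorem gives
\begin{equation}\label{eqfub}
\int_Ye^{-s\Phi-(1-s)\Phi_*}=\int_Be^{-\cR(\Phi)}.
\end{equation}

\begin{cor}\label{corstable}
If $(B,\Delta)$ is K-stable and an $s$-reference metric exists, then $\delta(Y,\Delta_Y)\ge s$.
\end{cor}

\begin{proof}
By \eqref{eqfub}, \eqref{eqcoer} and Proposition \ref{propfibre},
\[
\log\int_Ye^{-s\Phi-(1-s)\Phi_*}\le-E_B(\cR(\Phi))+C\le-sE_Y(\Phi)+C.
\]
The function $\Phi_*-\Phi_0$ is bounded, so Lemma \ref{lemMT} applies.
\end{proof}

\subsection{Variation of the polarization}

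The same argument compares different polarizations. We will use this in Section \ref{seccone}.

\begin{prop}\label{propconc}
Assume that $G$ acts transitively on $F$, and let $w$ be a divisorial valuation on $Y$. For ample $\bQ$-line bundles $N_1,N_2$ on $F$,
\[
S\big(w;g^*(N_1+N_2)\big)\ge S(w;g^*N_1)+S(w;g^*N_2).
\]
So $N\mapsto S(w;g^*N)$ is concave on the ample cone of $F$.
\end{prop}

\begin{proof}
Put $N_3=N_1+N_2$. For $i=1,2$, let $\phi^i_0$ be the pull-back of a $K$-invariant metric on $N_i$, and put $\phi_0^3=\phi_0^1+\phi_0^2$. We use these three metrics to normalize the energies. There is only one $K$-invariant probability measure on $F$. Therefore the three measures $\MA(\phi_0^i)$ are equal to a single measure $\mu$.

Let $\phi^1,\phi^2$ be bounded psh metrics on $g^*N_1,g^*N_2$, and let $(\phi^i_t)$ be the geodesic from $\phi_0^i$ to $\phi^i$. The sum of the two geodesics is a subgeodesic. By Lemma \ref{lemspeed},
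\begin{equation}\label{eqsuper}
E(\phi^1+\phi^2)\ge\int_Y(\dot\phi^1_0+\dot\phi^2_0)\,d\mu=E(\phi^1)+E(\phi^2).
\end{equation}

Let $\phi_t^{i,w,k}$ be the ray \eqref{eqFS} for $g^*N_i$. Let $(s_j)$ and $(s'_l)$ be the bases used for $i=1,2$. Each product $s_js'_l$ is a linear combination of those elements of the third basis whose valuation is at least $w(s_j)+w(s_l')$. Hence, for $t\ge0$,
\[
\phi_t^{1,w,k}+\phi_t^{2,w,k}\le\phi_t^{3,w,k}+C_k .
\]
Apply $E$ and use \eqref{eqsuper}. The inequality then follows from \eqref{eqslope}. The function $S$ is continuous and homogeneous of degree one in the polarization, so it is concave.
\end{proof}

\section{Proof of main theorems}

\subsection{The stability threshold}

\begin{proof}[Proof of Theorem \ref{thmdelta}]
We first show that $\delta(Y,\Delta_Y)\le\delta(F;M)$. Choose a proper closed subset $\Sigma\subset Z$ which contains $f({\rm Supp}\,\Delta)$ and outside which $f$ is \'etale. Let $P$ be a prime divisor on a smooth birational model $F'$ of $F$. Translation by an element of $G$ changes neither $A_F(P)$ nor $S(P;M)$. So we may assume that the center of $P$ is not contained in $p^{-1}(\Sigma)$.

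On the normalization of $F'$ in the function field of $Y$, the pull-back of $P$ is then a reduced divisor $P_1+\dots+P_l$, and $A_{Y,\Delta_Y}(P_1)=A_F(P)$. Moreover
\[
\vol(g^*M-tP_1)\ge\vol\Big(g^*M-t\sum_iP_i\Big)=\deg(g)\cdot\vol(M-tP).
\]
Thus $S(P_1;g^*M)\ge S(P;M)$, which gives the upper bound.

For the lower bound, fix a rational number $s$ with $0<s<\min\{1,\delta(F;M)\}$. We make the base K-stable by adding a small general boundary, as in \cite[Section 4.2]{LL19}. Choose an effective $\bQ$-divisor $\Gamma\sim_\bQ-(K_B+\Delta)$ such that $(B,\Delta+\Gamma)$ is klt. Let $0<\epsilon<1$ be rational, and let $P$ be a prime divisor over $B$. By K-semistability,
\[
A_{B,\Delta+\epsilon\Gamma}(P)=(1-\epsilon)A_{B,\Delta}(P)+\epsilon A_{B,\Delta+\Gamma}(P)>(1-\epsilon)S(P;f^*L).
\]
So $(B,\Delta+\epsilon\Gamma)$ is K-stable. For this pair, $L$ and $M$ are replaced by $(1-\epsilon)L$ and $M_\epsilon=M-\epsilon p^*L$. The class $M_\epsilon$ is ample for small $\epsilon$.

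Since $M-M_\epsilon$ is nef, we have $\vol(M_\epsilon-tP)\le\vol(M-tP)$ for every $P$ over $F$. Hence
\[
\delta(F;M_\epsilon)\ge\frac{\vol(M_\epsilon)}{\vol(M)}\,\delta(F;M)>s
\]
for small $\epsilon$. Lemma \ref{lemref}(1) and Corollary \ref{corstable} now apply to the perturbed data. For every prime divisor $P$ over $Y$ they give
\[
A_{Y,\Delta_Y}(P)\ge A_{Y,\Delta_Y+\epsilon\pi^*\Gamma}(P)\ge s\,S(P;g^*M_\epsilon).
\]
Letting $\epsilon\to0$, we get $\delta(Y,\Delta_Y)\ge s$. This proves the formula.

If $G$ acts transitively on $F$, we can use Lemma \ref{lemref}(2) with $s=1$ in the same argument. We get $\delta(Y,\Delta_Y)\ge1$, and the upper bound then gives $\delta(F;M)\ge1$.
\end{proof}

\subsection{Existence of K\"ahler-Einstein metrics}

\begin{proof}[Proof of Theorem \ref{thmKE}]
The assumption says that a $1$-reference metric $\Phi_0$ exists. By Corollary \ref{corstable}, the Fano manifold $Y$ is K-semistable. By \cite{LWX21} it has a special test configuration with vanishing Futaki invariant whose central fibre $Y_0$ is K-polystable. It suffices to prove that $Y\cong Y_0$, since a K-polystable Fano manifold is K\"ahler-Einstein \cite{CDS15, Tia15}.

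Embed the test configuration using a basis $(s_j)$ of $H^0(Y,-kK_Y)$ with weights $\lambda_j$. Thus $Y_0\subset\bP^N$ is the limit, as $t\to\infty$, of the images of $Y$ under $[e^{t\lambda_j/2}s_j]$. By \cite{Bm16} there is a geodesic ray $(\Phi_t)$ starting at $\Phi_0$ such that
\begin{equation}\label{eqray}
k\Phi_t=\log\sum_je^{t\lambda_j}|s_j|^2+O(1),
\end{equation}
and the slope of $D_Y(\Phi_t)$ at infinity is zero. The function $D_Y(\Phi_t)$ is convex, so it is bounded above.

Put $\psi_t=\cR(\Phi_t)$ and $h(t)=E_B(\psi_t)-E_Y(\Phi_t)$. By \eqref{eqfub},
\[
D_Y(\Phi_t)=D_B(\psi_t)+h(t).
\]
By Proposition \ref{propfibre}, $h$ is convex and nonnegative, and $h(0)=0$. Since $D_B$ is bounded below, $h$ is bounded. Hence $h\equiv0$. It follows that $E_B(\psi_t)$ is linear in $t$ and that $D_B(\psi_t)$ is bounded above.

Now consider $j(t)=\sup_B(\psi_t-\psi_0)-E_B(\psi_t)$. It is convex and nonnegative, $j(0)=0$, and it is bounded by \eqref{eqcoer}. So $j\equiv0$ as well. By \eqref{eqconc}, the function $\psi_t-\psi_0$ equals its supremum almost everywhere for $\MA(\psi_0)$. This measure has a positive density outside the ramification divisor. Therefore $\psi_t-\psi_0$ is the constant $E_B(\psi_t)$.

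By \eqref{eqfub}, the function $\log\int_Ye^{-\Phi_t}$ is then affine. Theorem \ref{thmBn}(2) gives automorphisms $\sigma_t$ of $Y$ and constants $c_t$ with $\sigma_t^*\Phi_t=\Phi_0+c_t$. Put
\[
r_{j,t}=e^{(t\lambda_j-kc_t)/2}\,\sigma_t^*s_j .
\]
By \eqref{eqray} we have $\log\sum_j|r_{j,t}|^2=k\Phi_0+O(1)$. Along a sequence $t\to\infty$, the $r_{j,t}$ therefore converge to sections $r_j$ of $-kK_Y$ with no common zero. These sections define a finite morphism $Y\to\bP^N$ whose image lies in $Y_0$. The variety $Y_0$ is normal, it has the same dimension as $Y$, and its degree is $\vol(-kK_Y)$. So $Y\to Y_0$ is finite of degree one, and hence it is an isomorphism.
\end{proof}

\subsection{Examples}\label{secex}

Take $Z=\bP^m$ with $m\ge2$, and let $F=\{\sum z_iu_i=0\}\subset\bP^m\times\bP^m$. This variety is homogeneous under ${\rm SL}_{m+1}$. Suppose that $-K_B\sim_\bQ rH$ and that $f$ is given by $\zeta_0,\dots,\zeta_m\in H^0(B,aH)$. Let $H'$ be the hyperplane class of the second factor. Then
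\begin{equation}\label{eqY}
Y=\Big\{\sum_iu_i\zeta_i=0\Big\}\subset B\times\bP^m,\qquad-K_Y\sim_\bQ(r-a)H+mH'.
\end{equation}
The class $M$ is ample exactly when $a<r$.

\begin{exmp}[Proof of Corollary \ref{cordiv}]\label{exdiv}
A divisor of bidegree $(a,1)$ in $\bP^m\times\bP^m$ has an equation $\sum u_i\zeta_i(z)=0$. Suppose that the $\zeta_i$ have a common zero $z$. The $m+1$ covectors $d\zeta_i(z)$ lie in a space of dimension $m$, so they satisfy a linear relation. This relation gives a singular point $(z,u)$. Hence a smooth divisor has the form \eqref{eqY}, with $B=\bP^m$ and $r=m+1$. Theorem \ref{thmdelta} shows that it is K-semistable.

For $m=a=2$ some smooth members are not K-polystable \cite[Section 4.7]{ACC23}. So in Theorem \ref{thmKE} the K-stability of $B$ cannot be weakened to K-polystability.
\end{exmp}

\begin{exmp}
Take $B=(\bP^l)^k$, $H=\cO(1,\dots,1)$ and $m=kl\ge2$. The same argument shows that, for $1\le a\le l$, every smooth divisor of multidegree $(a,\dots,a,1)$ in $(\bP^l)^k\times\bP^{kl}$ is K-semistable.
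\end{exmp}

\begin{exmp}
Let $B$ be a K-stable Fano manifold of dimension $m\ge2$ with $-K_B=rH$, where $H$ is base point free and $r\ge2$. Choose any $m+1$ sections of $H$ with no common zero. Theorem \ref{thmKE} gives a K\"ahler-Einstein metric on the $\bP^{m-1}$-bundle \eqref{eqY}.

For instance, let $B\subset\bP^4$ be a smooth cubic threefold, which is K-stable by \cite{LiuX19}. Let $q$ be any point outside $B$. Then the total space of the family of hyperplane sections of $B$ through $q$ is a K\"ahler-Einstein fivefold.
\end{exmp}

\section{Minimizers on bigraded cones}\label{seccone}

In this section we prove Theorem \ref{thmcone}. Put $n=2m+1$, and let $Y$ be as in \eqref{eqY}. By Theorem \ref{thmdelta}, $Y$ is K-semistable. This concerns only the polarization $-K_Y$, whereas the volume of a valuation on $\cC$ involves all the classes $\alpha_1H+\alpha_2H'$. Proposition \ref{propconc} lets us pass from the first to the second.

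\subsection{Invariant valuations}

The cone $C(B,H)$ is klt, and hence Cohen-Macaulay. So the Cartier divisor $\cC\subset C(B,H)\times\bC^{m+1}$ is Cohen-Macaulay. The two loci in $\cC$ where one of the factors vanishes have codimension $m\ge2$. Their complement is a $T$-torsor over $Y$. Thus $\cC$ is normal and $\bQ$-Gorenstein, and its coordinate ring is
\[
R=\bigoplus_{i,j\ge0}R_{i,j},\qquad R_{i,j}=H^0(Y,iH+jH').
\]

Let $\hat\cC$ be the total space of $\cO_Y(-H)\oplus\cO_Y(-H')$. The map $\hat\cC\to\cC$ is proper and birational. Its exceptional divisors $D_1,D_2$ are the zero loci of the two fibre coordinates. By \eqref{eqY},
\[
K_{\hat\cC}+(1-b)D_1+(1-m)D_2\sim_\bQ0 .
\]
This shows that $\cC$ is klt. Put $\kappa=(b,m)$. A $T$-invariant divisorial valuation $\nu$ centered at $o$ is given by a divisorial or trivial valuation $w$ on $Y$ and a vector $\eta\in\bR^2_{\ge0}$. They satisfy
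\begin{equation}\label{eqnu}
\nu(e)=w(e)+i\eta_1+j\eta_2\quad(e\in R_{i,j}),\qquad A_\cC(\nu)=A_Y(w)+\langle\kappa,\eta\rangle .
\end{equation}

For $\xi\in\bR^2_{>0}$ we have
\[
A_\cC(\wt_\xi)=\langle\kappa,\xi\rangle,\qquad
\vol(\wt_\xi)=(H^m)\frac{a\xi_1+\xi_2}{(\xi_1\xi_2)^{m+1}}.
\]
The function $\hvol(\wt_{(x,1)})$ tends to infinity at both ends of $(0,\infty)$, and its critical point equation is \eqref{eqroot}. From now on $\xi$ is the multiple of this critical point $(x,1)$ for which $\langle\kappa,\xi\rangle=n$.

For $\alpha\in\bR_{>0}^2$, put $V(\alpha)=\vol(\alpha_1H+\alpha_2H')/(n-2)!$. Then $\vol(\wt_\xi)=\int V(\alpha)e^{-\langle\alpha,\xi\rangle}d\alpha$. So
\[
d\rho=\vol(\wt_\xi)^{-1}\,V(\alpha)\,e^{-\langle\alpha,\xi\rangle}\,d\alpha
\]
is a probability measure, and its barycenter is $-\nabla_\xi\log\vol(\wt_\xi)$. Since $\xi$ is critical and $\langle\kappa,\xi\rangle=n$, we get
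\begin{equation}\label{eqbar}
\int\alpha\,d\rho=\kappa .
\end{equation}

\subsection{Completion of the proof of Theorem \ref{thmcone}}

Let $\nu$ be as in \eqref{eqnu}, rescaled so that $A_\cC(\nu)=n$. We must show that $\vol(\nu)\ge\vol(\wt_\xi)$. We use a convexity argument of the kind in \cite{Li17} and \cite[Section 5]{LL19}.

Choose a basis of each $R_{i,j}$ which is compatible with $w$, and let $\mathfrak B$ be the union of these bases. The valuation ideals of $\nu$ are bigraded, so they are spanned by subsets of $\mathfrak B$. Taking Laplace transforms in the definition of the volume gives
\[
\vol(\nu)=\lim_{\epsilon\to0}\epsilon^n\sum_{e\in\mathfrak B}\exp(-\epsilon\nu(e)),
\]
and the same formula holds for $\wt_\xi$. Let $\mathbb E_\epsilon$ be the average over $\mathfrak B$ with weights proportional to $\exp(-\epsilon\,\wt_\xi(e))$. By Jensen's inequality,
\begin{equation}\label{eqjensen}
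\log\vol(\nu)\ge\log\vol(\wt_\xi)-\limsup_{\epsilon\to0}\mathbb E_\epsilon\big[\epsilon(\nu-\wt_\xi)\big].
\end{equation}

We compute the last term. Write $S(\alpha)=S(w;\alpha_1H+\alpha_2H')$, and put
\[
W(i,j)=\sum_{e\in\mathfrak B\cap R_{i,j}}w(e)=\int_0^\infty\dim\{e\in R_{i,j}:w(e)\ge\lambda\}\,d\lambda .
\]
Multiplication by a nonzero section is injective and does not decrease $w$. So $W$ is increasing in each variable. It is $O((1+i+j)^{n-1})$. For rational $\alpha$ we have $k^{1-n}W(k\alpha)\to V(\alpha)S(\alpha)$. By monotonicity and the continuity of $VS$, it follows that
\[
\epsilon^{n-1}W(\lfloor\alpha/\epsilon\rfloor)\longrightarrow V(\alpha)S(\alpha)
\]
for every $\alpha\in\bR_{>0}^2$. In the same way $\epsilon^{n-2}\dim R_{\lfloor\alpha/\epsilon\rfloor}\to V(\alpha)$. Dominated convergence and \eqref{eqbar} now give
\[
\lim_{\epsilon\to0}\mathbb E_\epsilon\big[\epsilon(\nu-\wt_\xi)\big]=\int S(\alpha)\,d\rho+\langle\kappa,\eta\rangle-n .
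\]

The classes $\alpha_1H+\alpha_2H'$ are pull-backs of ample classes on $F$. By Proposition \ref{propconc}, the function $S(\alpha)$ is concave. Using \eqref{eqbar} and the K-semistability of $Y$, we obtain
\[
\int S(\alpha)\,d\rho\le S(\kappa)=S(w;-K_Y)\le A_Y(w).
\]
So the limit above is at most $A_\cC(\nu)-n=0$. By \eqref{eqjensen} we have $\vol(\nu)\ge\vol(\wt_\xi)$. This proves Theorem \ref{thmcone}. \qed

\begin{exmp}
Let $q_0,q_1,q_2$ be any three quadratic forms on $\bC^3$ whose only common zero is the origin. Let
\[
\cC=\{u_0q_0(z)+u_1q_1(z)+u_2q_2(z)=0\}\subset\bC^6 .
\]
Here $m=a=2$ and $b=1$, and \eqref{eqroot} becomes $x^2-x-1=0$. The minimizer gives weight $\frac{1+\sqrt5}2$ to the $z_i$ and weight $1$ to the $u_i$. It is irregular, and
\[
\hvol(o,\cC)=\Big(\frac{5+\sqrt5}{2}\Big)^5 .
\]
The singularity is not isolated, so it is not covered by the result on smooth Sasaki-Einstein links in \cite{LL19}.
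\end{exmp}

\section{A question}

Homogeneity of $Z$ was used to produce the identity in Lemma \ref{lemmeas}. The first case in which we have no such identity is the following.

\medskip
\noindent{\bf Question.} Let $B$ be a K-semistable Fano manifold of dimension $m\ge2$ with $-K_B=rH$. Let $\mathcal E$ be a vector bundle with a presentation
\[
0\to\cO_B(-aH)^{\oplus k}\to\cO_B^{\oplus(m+k)}\to\mathcal E\to0,\qquad 0<ka<r .
\]
Is the Fano manifold $\bP(\mathcal E)$ K-semistable?

\medskip
For $k=1$ the answer is yes, by Theorem \ref{thmdelta}. For $k\ge2$ the classifying map from $B$ to the Grassmannian is not surjective, and our argument does not apply.

\begin{thebibliography}{BBGZ13}
\small

\bibitem[AJL23]{AJL23} V. Apostolov, S. Jubert and A. Lahdili, Weighted K-stability and coercivity with applications to extremal K\"ahler and Sasaki manifolds, Geom. Topol. 27 (2023).

\bibitem[ACC$^+$23]{ACC23} C. Araujo, A.-M. Castravet, I. Cheltsov, K. Fujita, A.-S. Kaloghiros, J. Martinez-Garcia, C. Shramov, H. S\"u\ss\ and N. Viswanathan, The Calabi problem for Fano threefolds, London Math. Soc. Lecture Note Ser. 485, 2023.

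\bibitem[AGP06]{AGP06} C. Arezzo, A. Ghigi and G. P. Pirola, Symmetries, quotients and K\"ahler-Einstein metrics, J. Reine Angew. Math. 591 (2006).

\bibitem[Bm16]{Bm16} R. Berman, K-polystability of $\bQ$-Fano varieties admitting K\"ahler-Einstein metrics, Invent. Math. 203 (2016).

\bibitem[BBGZ13]{BBGZ13} R. Berman, S. Boucksom, V. Guedj and A. Zeriahi, A variational approach to complex Monge-Amp\`ere equations, Publ. Math. IH\'ES 117 (2013).

\bibitem[BBJ21]{BBJ21} R. Berman, S. Boucksom and M. Jonsson, A variational approach to the Yau-Tian-Donaldson conjecture, J. Amer. Math. Soc. 34 (2021).

\bibitem[Bn09]{Bn09} B. Berndtsson, Curvature of vector bundles associated to holomorphic fibrations, Ann. of Math. 169 (2009).

\bibitem[Bn15]{Bn15} B. Berndtsson, A Brunn-Minkowski type inequality for Fano manifolds and some uniqueness theorems in K\"ahler geometry, Invent. Math. 200 (2015).

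\bibitem[BJ20]{BJ20} H. Blum and M. Jonsson, Thresholds, valuations, and K-stability, Adv. Math. 365 (2020).

\bibitem[BHJ19]{BHJ19} S. Boucksom, T. Hisamoto and M. Jonsson, Uniform K-stability and asymptotics of energy functionals in K\"ahler geometry, J. Eur. Math. Soc. 21 (2019).

\bibitem[CDG26]{CDG26} L. Campo, K. DeVleming and T. Duarte Guerreiro, K-stability of complete intersections, arXiv:2608.09293.

\bibitem[CDS15]{CDS15} X. Chen, S. Donaldson and S. Sun, K\"ahler-Einstein metrics on Fano manifolds I--III, J. Amer. Math. Soc. 28 (2015).

\bibitem[DDL18]{DDL18} T. Darvas, E. Di Nezza and C. H. Lu, On the singularity type of full mass currents in big cohomology classes, Compos. Math. 154 (2018).

\bibitem[Del20]{Del20} T. Delcroix, K-stability of Fano spherical varieties, Ann. Sci. \'Ec. Norm. Sup\'er. 53 (2020).

\bibitem[Der16]{Der16} R. Dervan, On K-stability of finite covers, Bull. Lond. Math. Soc. 48 (2016).

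\bibitem[DS21]{DS21} R. Dervan and L. M. Sektnan, Optimal symplectic connections on holomorphic submersions, Comm. Pure Appl. Math. 74 (2021).

\bibitem[DL22]{DL22} E. Di Nezza and C. H. Lu, Geodesic distance and Monge-Amp\`ere measures on contact sets, Anal. Math. 48 (2022).

\bibitem[Fuj19]{Fuj19} K. Fujita, A valuative criterion for uniform K-stability of $\bQ$-Fano varieties, J. Reine Angew. Math. 751 (2019).

\bibitem[Hon99]{Hon99} Y.-J. Hong, Constant Hermitian scalar curvature equations on ruled manifolds, J. Differential Geom. 53 (1999).

\bibitem[KS86]{KS86} N. Koiso and Y. Sakane, Non-homogeneous K\"ahler-Einstein metrics on compact complex manifolds, Lecture Notes in Math. 1201, 1986.

\bibitem[Li17]{Li17} C. Li, K-semistability is equivariant volume minimization, Duke Math. J. 166 (2017).

\bibitem[Li18]{Li18} C. Li, Minimizing normalized volumes of valuations, Math. Z. 289 (2018).

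\bibitem[LL19]{LL19} C. Li and Y. Liu, K\"ahler-Einstein metrics and volume minimization, Adv. Math. 341 (2019).

\bibitem[LTW22]{LTW22} C. Li, G. Tian and F. Wang, The uniform version of Yau-Tian-Donaldson conjecture for singular Fano varieties, Peking Math. J. 5 (2022).

\bibitem[LWX21]{LWX21} C. Li, X. Wang and C. Xu, Algebraicity of the metric tangent cones and equivariant K-stability, J. Amer. Math. Soc. 34 (2021).

\bibitem[LX20]{LX20} C. Li and C. Xu, Stability of valuations and Koll\'ar components, J. Eur. Math. Soc. 22 (2020).

\bibitem[LiuX26]{LiXu26} K. Liu and H. Xu, K\"ahler-Einstein metrics on quartic hypersurfaces, arXiv:2611.38927.

\bibitem[LiuX19]{LiuX19} Y. Liu and C. Xu, K-stability of cubic threefolds, Duke Math. J. 168 (2019).

\bibitem[LXZ22]{LXZ22} Y. Liu, C. Xu and Z. Zhuang, Finite generation for valuations computing stability thresholds and applications to K-stability, Ann. of Math. 196 (2022).

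\bibitem[LZ22]{LZ22} Y. Liu and Z. Zhu, Equivariant K-stability under finite group action, Internat. J. Math. 33 (2022).

\bibitem[MSY08]{MSY08} D. Martelli, J. Sparks and S.-T. Yau, Sasaki-Einstein manifolds and volume minimisation, Comm. Math. Phys. 280 (2008).

\bibitem[PS10]{PS10} F. Podest\`a and A. Spiro, K\"ahler-Ricci solitons on homogeneous toric bundles, J. Reine Angew. Math. 642 (2010).

\bibitem[Tia15]{Tia15} G. Tian, K-stability and K\"ahler-Einstein metrics, Comm. Pure Appl. Math. 68 (2015).

\bibitem[XZ26]{XZ26} C. Xu and Z. Zhuang, Open problems in K-stability of Fano varieties, arXiv:2601.15576.

\bibitem[ZZ22]{ZZ22} K. Zhang and C. Zhou, Delta invariants of projective bundles and projective cones of Fano type, Math. Z. 300 (2022).

\bibitem[Zhu20]{Zhu20} Z. Zhuang, Product theorem for K-stability, Adv. Math. 371 (2020).

\bibitem[Zhu21]{Zhu21} Z. Zhuang, Equivariant K-stability and optimal destabilization, Invent. Math. 226 (2021).

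\end{thebibliography}

\end{document}
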